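\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{tthm}{Theorem}
\renewcommand{\thetthm}{\Alph{tthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Cok{\operatorname{\mathsf{Cok}}}
\def\Im{\operatorname{\mathsf{Im}}}
\def\grade{\operatorname{\mathsf{grade}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\height{\operatorname{\mathsf{ht}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\dim{\operatorname{\mathsf{dim}}}
\def\syz{\mathsf{\Omega}}
\def\op{\mathsf{op}}
\def\s{\mathsf{S}}
\def\p{\mathfrak{p}}
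\def\xx{\boldsymbol{x}}
\begin{document}
\title[Extension closed syzygies and flat dimension]{Extension closed syzygies, flat dimension\\ and a theorem of Goto and Takahashi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof of the theorem of Goto and Takahashi that characterizes Gorensteinness in height less than $n$ by the extension closedness of $n$th syzygies.
The proof tensors two short exact sequences with a module of flat dimension less than $n$, and works over every commutative noetherian ring.
The same step yields their grade inequality for noether algebras, over every two-sided noetherian ring.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the following result \cite[Theorem B]{GT}.

\begin{thm}[Goto--Takahashi]\label{gt}
For an integer $n\ge0$ and a commutative noetherian local ring $R$ satisfying $(\s_n)$, these three conditions are equivalent.
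\begin{enumerate}[\rm(1)]
\item
The category $\syz^n(\mod R)$ is closed under extensions.
\item
The categories $\syz^n(\mod R)$ and $\s_n(R)$ coincide.
\item
Each localization of $R$ at a prime of height less than $n$ is Gorenstein.
\end{enumerate}
\end{thm}

Here $\mod R$ is the category of finitely generated $R$-modules, $\syz^n(\mod R)$ consists of the $n$th syzygies, and $\s_n(R)$ consists of the modules satisfying Serre's condition $(\s_n)$.
The implication (3) $\Rightarrow$ (2) is a classical theorem of Evans and Griffith \cite[Theorem 3.8]{EG}, and (2) $\Rightarrow$ (1) is immediate from the depth lemma.
The substance of Theorem \ref{gt} is thus (1) $\Rightarrow$ (3).
Its original proof rests on a second result \cite[Theorem A]{GT}, which refines work of Auslander and Reiten \cite{AR}.

\begin{thm}[Goto--Takahashi]\label{gtgrade}
Suppose that the $n$th syzygies over a noether algebra $\Lambda$ are closed under extensions.
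If $M\in\mod\Lambda^\op$ and $\Ext_{\Lambda^\op}^i(M,\Lambda)$ has grade at least $i-1$ for $1\le i\le n$, then $\Ext_{\Lambda^\op}^n(M,\Lambda)$ has grade at least $n$.
\end{thm}

This is proved in \cite{GT} by means of an adjunction on the stable category, minimal approximations and a Wakamatsu-type lemma.
Together with a theorem on Bass numbers \cite{FFGR}, it gives Gorensteinness in height $n-1$.
The smaller heights are then reached through Hartshorne's connectedness theorem \cite{H}.

Several papers have returned to Theorem \ref{gt}.
Matsui, Takahashi and Tsuchiya \cite{MTT} add further equivalent conditions, using both theorems above.
In their study of $n$-torsionfree modules, Dey and Takahashi \cite[Theorem 1.2]{DT} show that a local ring $R$ is Gorenstein if $\syz^n(\mod R)$ is extension closed for some $n>\depth R$.
The work closest to ours is that of Otake \cite[\S4]{O}.
He shows that, over a ring of finite finitistic dimension and for large $n$, an extension of an $n$-torsionfree module by a projective module is $n$-torsionfree only if it splits, and he recovers the criterion of Dey and Takahashi \cite[Corollary 4.11]{O}.

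Like Auslander--Reiten and Otake, we look at extensions by a projective module.
An $n$th syzygy need not be $n$-torsionfree, so an approach through torsionfree modules has to compare the two notions.
Our observation is that this theory can be left out altogether: all one needs of a syzygy is the vanishing of $\Tor$ given by dimension shifting.
It leads in a few lines to our first result.

\begin{tthm}\label{A}
Let $n\ge1$, and let $\Lambda$ be a two-sided noetherian ring for which $\syz^n(\mod\Lambda)$ is extension closed.
Let $N\in\mod\Lambda$, and let $U$ be a submodule of the left $\Lambda$-module $\Ext_\Lambda^{n+1}(N,\Lambda)$.
Then every homomorphism from $U$ to a left $\Lambda$-module of flat dimension less than $n$ is zero.
\end{tthm}

Both theorems of Goto and Takahashi follow by choosing the target module.
A cokernel in a dualized projective resolution gives Theorem \ref{gtgrade}, for all two-sided noetherian rings.
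The quotient of $R_\p$ by a maximal regular sequence gives the implication (1) $\Rightarrow$ (3) of the next statement, which contains Theorem \ref{gt}.

\begin{tthm}\label{B}
For an integer $n\ge0$ and a commutative noetherian ring $R$, these three conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item
The category $\syz^n(\mod R)$ is closed under extensions.
\item
The categories $\syz^n(\mod R)$ and $\s_n(R)$ coincide.
\item
The ring $R$ satisfies $(\s_n)$, and $R_\p$ is Gorenstein whenever $\height\p<n$.
\end{enumerate}
\end{tthm}

What we offer in Theorem \ref{B} is the proof; we claim no priority for weakening the hypotheses of Theorem \ref{gt} (compare \cite{MTT,DT}).
The proof treats all heights at once.
It involves no stable categories, transposes, torsionfreeness, grade estimates, Bass numbers or connectedness, and it does not require extension closedness to be passed to a localization.
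Beyond basic homological algebra, it quotes only the textbook facts in Lemma \ref{facts}.
Our comparison with \cite[\S5]{DT} and \cite[\S4]{O} is based on the results stated in those papers and the accounts in their introductions, not on the details of those two sections.

Section 2 fixes terminology.
Section 3 proves Theorem \ref{A} and derives Theorem \ref{gtgrade} from it.
Section 4, which needs only Theorem \ref{A} from Section 3, proves Theorem \ref{B}.

\section{Preliminaries}

\begin{conv}
From now on, $\Lambda$ denotes a two-sided noetherian ring and $R$ a commutative noetherian ring.
The objects of $\mod\Lambda$ are the finitely generated right $\Lambda$-modules, and those of $\mod\Lambda^\op$ are the finitely generated left ones.
Their projective resolutions are taken with finitely generated terms.
On either side, $(-)^*$ is the $\Lambda$-dual.
The zero module has infinite depth.
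\end{conv}

The following notions appear in our statements.

\begin{dfn}
(1) A module $X\in\mod\Lambda$ is an {\em $n$th syzygy} of $N$ if there is an exact sequence $0\to X\to P_{n-1}\to\cdots\to P_0\to N\to0$ in $\mod\Lambda$ with all $P_i$ projective; for $n=0$ this means $X\cong N$.
The $n$th syzygies of all $N\in\mod\Lambda$ form the full subcategory $\syz^n(\mod\Lambda)$.\\
(2) A full subcategory of $\mod\Lambda$ is {\em extension closed} if it contains the middle term of every short exact sequence whose end terms it contains.\\
(3) For $X\in\mod\Lambda$ we put $\grade_\Lambda X=\inf\{i\mid\Ext_\Lambda^i(X,\Lambda)\ne0\}$.\\
(4) A module $M\in\mod R$ satisfies $(\s_n)$ if $\depth M_\p\ge\min\{n,\height\p\}$ for every prime $\p$.
\end{dfn}

Note that $\syz^n(\mod\Lambda)$ contains $\Lambda$ and is stable under adding projective summands.
Hence, for $n\ge1$, every $n$th syzygy embeds in a {\em free} module of finite rank with an $(n-1)$th syzygy as cokernel.

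For Section 4 we record four standard facts.
They are found, in this order, in \cite[1.2.9; \S1.2 and 1.6.14; 3.1.10; 3.3.7, 3.3.10 and 3.5.11]{BH}.

\begin{lem}\label{facts}
Let $A$ be a commutative noetherian local ring with residue field $k$.
\begin{enumerate}[\rm(1)]
\item
{\rm(Depth lemma)}
If $0\to X\to Y\to Z\to0$ is exact in $\mod A$ and its terms have depths $x,y,z$, then $x\ge\min\{y,z+1\}$, $y\ge\min\{x,z\}$ and $z\ge\min\{x-1,y\}$.
\item
If $\xx$ is a maximal $A$-regular sequence, then $k$ embeds in $A/(\xx)$, and the Koszul complex is a free resolution of $A/(\xx)$ of length $\depth A$.
\item
{\rm(Baer's criterion)}
If $\Ext_A^{n+1}(A/J,A)=0$ for all ideals $J$, then $A$ has injective dimension at most $n$, and so is Gorenstein by definition.
\item
Let $A$ be Gorenstein and $X\in\mod A$.
Then $\depth X\ge\dim A$ if and only if $\Ext_A^i(X,A)=0$ for all $i>0$, and in this case $X$ is reflexive.
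\end{enumerate}
\end{lem}

\section{Extensions of syzygies and flat dimension}

The following argument is the heart of the paper.
The module $T$ in it need not be finitely generated.

\begin{thm}[\,=\,Theorem \ref{A}]\label{key}
Let $n\ge1$, and assume that $\syz^n(\mod\Lambda)$ is extension closed.
Let $N\in\mod\Lambda$, let $U$ be a submodule of $\Ext_\Lambda^{n+1}(N,\Lambda)$, and let $T$ be a left $\Lambda$-module of flat dimension less than $n$.
Then every homomorphism $h:U\to T$ is zero.
\end{thm}

\begin{proof}
Let $X$ be an $n$th syzygy of $N$.
An element $\sigma\in U\subseteq\Ext_\Lambda^{n+1}(N,\Lambda)\cong\Ext_\Lambda^1(X,\Lambda)$ is the class of an exact sequence
$$
0\to\Lambda\xrightarrow{f}E\to X\to0.
$$
By assumption $E$ is an $n$th syzygy, so there is an exact sequence
$$
0\to E\xrightarrow{g}\Lambda^r\to Y\to0
$$
in which $Y$ is an $(n-1)$th syzygy of some module $L$.
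Write $gf(1)=(a_1,\dots,a_r)$.
Since $\Tor_1^\Lambda(X,T)\cong\Tor_{n+1}^\Lambda(N,T)=0$ and $\Tor_1^\Lambda(Y,T)\cong\Tor_n^\Lambda(L,T)=0$, both $f\otimes T$ and $g\otimes T$ are injective.
So is their composite
\begin{equation}\label{inj}
T\to T^r,\qquad t\mapsto(a_1t,\dots,a_rt).
\end{equation}
Left multiplication by $a_i$ on $\Lambda$ is the $i$th component of $gf$.
It thus factors through $f$, so the pushout $a_i\sigma$ is zero.
Hence $a_ih(\sigma)=0$ for all $i$, and $h(\sigma)=0$ by the injectivity of \eqref{inj}.
\end{proof}

\begin{rem}
Let $R$ be local with $\depth R<n$, and let $T=R/(\xx)$ for a maximal regular sequence $\xx$.
As $T$ contains the residue field, the injectivity of \eqref{inj} forces some $a_i$ to be a unit.
So the proof shows that every exact sequence $0\to R\to E\to X\to0$ of $n$th syzygies splits.
This is a counterpart for syzygies of Otake's splitting theorem for torsionfree modules \cite[\S4]{O}.
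The idea of relating extension closedness to submodules of $\Ext$ modules and to flat dimension goes back to \cite{AR}.
\end{rem}

We next deduce Theorem \ref{gtgrade}, without assuming that $\Lambda$ is a noether algebra.
It is not used in Section 4.
The vanishing of $\Ext_\Lambda^{n-1}(C_n,\Lambda)$ in the proof is due to Auslander and Bridger \cite[Proposition (2.26)]{AB}; we include the verification.

\begin{cor}\label{grade}
Let $n\ge0$, and assume that $\syz^n(\mod\Lambda)$ is extension closed.
Let $M\in\mod\Lambda^\op$ and put $H_i=\Ext_{\Lambda^\op}^i(M,\Lambda)$.
If $\grade_\Lambda H_i\ge i-1$ for $1\le i\le n$, then $\grade_\Lambda H_n\ge n$.
\end{cor}

\begin{proof}
We may assume $n\ge1$, and have to show that $U:=\Ext_\Lambda^{n-1}(H_n,\Lambda)$ is zero.
Let $Q$ be a projective resolution of $H_n$, and put $T=\Cok(Q_{n-2}^*\to Q_{n-1}^*)$, where $Q_{-1}=0$.
Then $U\subseteq T$.
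As $\grade_\Lambda H_n\ge n-1$, the sequence $0\to Q_0^*\to\cdots\to Q_{n-1}^*\to T\to0$ is exact, so $T$ has flat dimension less than $n$.
By Theorem \ref{key}, it is enough to embed $U$ in $\Ext_\Lambda^{n+1}(N,\Lambda)$ for some $N\in\mod\Lambda$.

Let $P$ be a projective resolution of $M$.
For $i\ge1$ put $C_i=\Cok(P_{i-1}^*\to P_i^*)$ and $B_i=\Im(P_i^*\to P_{i+1}^*)$, so that there are exact sequences
$$
0\to H_i\to C_i\to B_i\to0,\qquad0\to B_i\to P_{i+1}^*\to C_{i+1}\to0.
$$
They give an exact sequence of left $\Lambda$-modules
$$
\Ext_\Lambda^{n-1}(C_n,\Lambda)\xrightarrow{\alpha}U\to\Ext_\Lambda^n(B_n,\Lambda)\cong\Ext_\Lambda^{n+1}(C_{n+1},\Lambda),
$$
and it remains to see that $\alpha=0$.

Identify $P^{**}$ with $P$.
Then $C_1^*=\Ker(P_1\to P_0)$, so the composite $P_2\to B_1^*\hookrightarrow C_1^*$ is surjective, and hence both of its factors are.
Surjectivity of the second factor says that $\alpha=0$ when $n=1$.
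Surjectivity of the first says that $\Ext_\Lambda^1(C_2,\Lambda)=0$.
For $2\le i\le n$ we have $\Ext_\Lambda^{i-2}(H_i,\Lambda)=0$, whence
$$
\Ext_\Lambda^i(C_{i+1},\Lambda)\cong\Ext_\Lambda^{i-1}(B_i,\Lambda)\hookrightarrow\Ext_\Lambda^{i-1}(C_i,\Lambda).
$$
Thus $\Ext_\Lambda^{n-1}(C_n,\Lambda)=0$ when $n\ge2$, and again $\alpha=0$.
\end{proof}

\section{Gorensteinness of localizations}

We now come to the main theorem.
The new part is (1) $\Rightarrow$ (3).
For (3) $\Rightarrow$ (2) we write out the classical argument (see \cite{AB} and \cite[Theorem 3.8]{EG}), so that no implication is left to a citation.

\begin{thm}[\,=\,Theorem \ref{B}]\label{main}
For every integer $n\ge0$, these three conditions on $R$ are equivalent.
\begin{enumerate}[\rm(1)]
\item
The category $\syz^n(\mod R)$ is closed under extensions.
\item
The categories $\syz^n(\mod R)$ and $\s_n(R)$ coincide.
\item
The ring $R$ satisfies $(\s_n)$, and $R_\p$ is Gorenstein whenever $\height\p<n$.
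\end{enumerate}
\end{thm}

\begin{proof}
All three conditions hold for $n=0$, so let $n\ge1$.

(1) $\Rightarrow$ (3):
Let $\p$ be a prime with $\depth R_\p<n$, and put $T=R_\p/(\xx)$ for a maximal $R_\p$-regular sequence $\xx$.
By Lemma \ref{facts}(2) and the flatness of $R_\p$, the module $T$ has flat dimension less than $n$ over $R$ and contains the residue field $\kappa(\p)$.
For an ideal $I$ of $R$, put $U=\Ext_R^{n+1}(R/I,R)$.
Theorem \ref{key} gives
$$
\Hom_{R_\p}(U_\p,\kappa(\p))\cong\Hom_R(U,\kappa(\p))\subseteq\Hom_R(U,T)=0.
$$
By Nakayama's lemma, $0=U_\p\cong\Ext_{R_\p}^{n+1}(R_\p/I_\p,R_\p)$.
Every ideal of $R_\p$ has the form $I_\p$, so $R_\p$ is Gorenstein by Baer's criterion.

This applies in particular when $\height\p<n$.
As Gorenstein rings are Cohen--Macaulay, it also shows that $\depth R_\p=\height\p$ whenever $\depth R_\p<n$, which is $(\s_n)$.

(3) $\Rightarrow$ (2):
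Since $R$ satisfies $(\s_n)$, the depth lemma gives $\syz^n(\mod R)\subseteq\s_n(R)$.
We prove the reverse inclusion by induction on $n$, noting that (3) for $n$ implies (3) for $n-1$.
Let $M\in\s_n(R)$, and let $f:M\to R^r$ be a map whose components generate $M^*$.
If $\height\p<n$, then by Lemma \ref{facts}(4) we have $\Ext_R^i(M,R)_\p=0$ for $i>0$, and $M_\p$ is reflexive, so that $f_\p$ is injective.
An associated prime of $\Ker f$ is associated to $M$, and therefore has height $0$ by $(\s_n)$.
Hence $\Ker f=0$, and we have an exact sequence
$$
0\to M\xrightarrow{f}R^r\to L\to0.
$$
Here $\Ext_R^1(L,R)=0$ because $f^*$ is surjective, and $\Ext_R^{i+1}(L,R)\cong\Ext_R^i(M,R)$ for $i>0$.
So Lemma \ref{facts}(4) gives $\depth L_\p\ge\height\p$ when $\height\p<n$, while the depth lemma gives $\depth L_\p\ge n-1$ when $\height\p\ge n$.
Thus $L\in\s_{n-1}(R)$.
By induction $L$ is an $(n-1)$th syzygy, and so $M$ is an $n$th syzygy.

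(2) $\Rightarrow$ (1):
The category $\s_n(R)$ is extension closed by the depth lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB}
M. Auslander and M. Bridger, {\em Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).
\bibitem{AR}
M. Auslander and I. Reiten, Syzygy modules for Noetherian rings, {\em J. Algebra} {\bf 183} (1996), 167--185.
\bibitem{BH}
W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge Stud. Adv. Math. {\bf 39}, Cambridge University Press, 1998.
\bibitem{DT}
S. Dey and R. Takahashi, On the subcategories of $n$-torsionfree modules and related modules, {\em Collect. Math.} {\bf 74} (2023); arXiv:2101.04465.
\bibitem{EG}
E. G. Evans and P. Griffith, {\em Syzygies}, London Math. Soc. Lecture Note Ser. {\bf 106}, Cambridge University Press, 1985.
\bibitem{FFGR}
R. Fossum, H.-B. Foxby, P. Griffith and I. Reiten, Minimal injective resolutions with applications to dualizing modules and Gorenstein modules, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 45} (1975), 193--215.
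\bibitem{GT}
S. Goto and R. Takahashi, Extension closedness of syzygies and local Gorensteinness of commutative rings, {\em Algebr. Represent. Theory} {\bf 19} (2016); arXiv:1502.06653.
\bibitem{H}
R. Hartshorne, Complete intersections and connectedness, {\em Amer. J. Math.} {\bf 84} (1962), 497--508.
\bibitem{MTT}
H. Matsui, R. Takahashi and Y. Tsuchiya, When are $n$-syzygy modules $n$-torsionfree?, {\em Arch. Math. (Basel)} {\bf 108} (2017); arXiv:1604.03684.
\bibitem{O}
Y. Otake, Auslander-type grade conditions and subcategories related to syzygy modules, preprint (2026), arXiv:2611.00913.
\end{thebibliography}
\end{document}
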